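\documentclass{amsart}
\usepackage{amssymb,stmaryrd,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\spoke}{{\Yright}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\mF}{\underline{\mathbb{F}}}
\newcommand{\mk}{\underline{k}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\sTHH}{\mathrm{THH}^{\spoke}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}

\title[Spoke periodicity and the Segal conjecture]{Short proofs of spoke
B\"okstedt periodicity\\ and of the Segal conjecture for $C_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

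\begin{document}

\begin{abstract}
Let $p$ and $\ell$ be primes. We give a short proof of the theorem of
Angelini-Knoll and Zou that computes the $C_p$-equivariant spoke topological
Hochschild homology of $\mF_\ell$. The equivalence is obtained by base change
from the augmentation of $\THH(\bF_\ell)$, and it is checked on geometric fixed
points by counting dimensions. From it we deduce the Segal conjecture for $C_p$
at every prime, with no descent and no spectral sequence.
\end{abstract}

\maketitle

\section{Introduction}

Tensoring a commutative ring spectrum with a circle gives its topological
Hochschild homology \cite{MSV97}, and B\"okstedt \cite{Bok85} showed that
$\pi_*\THH(\bF_\ell)$ is polynomial on one class of degree two. A
$C_p$-commutative ring spectrum can be tensored with any $C_p$-space.
Angelini-Knoll and Zou \cite{AKZ} study the tensor with $S^{\spoke}$, the graph
with two fixed vertices joined by one free orbit of edges. This is spoke
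topological Hochschild homology $\sTHH$, whose definition they attribute to Hahn
and Wilson. Our first purpose is to simplify the proof of their main theorem.

\begin{thm}[Angelini-Knoll--Zou]\label{thm:Bok}
For all primes $p$ and $\ell$ there is an equivalence
\[
\mF_\ell[S^{1+\spoke}]\simeq \sTHH(\mF_\ell)
\]
of modules over $\mF_\ell\otimes N_e^{C_p}\bS[S^2]$. If $p=2$, then
$\sTHH(\mF_\ell)$ is also the free $\bE_1$-$\mF_\ell$-algebra on $S^{1+\sigma}$.
\end{thm}

\noindent The left side is
$\mF_\ell\otimes(N_e^{C_p}\bS[S^2]\otimes_{\bS[S^\lambda]}\bS)$; see
Definition~\ref{defn:source}. The case $p=2$ is due to Dotto, Moi, Patchkoria and
Reeh \cite{DMPR21}.

The proof in \cite[\S3]{AKZ}, the only earlier one we know for odd $p$, builds a
map out of this relative tensor product by a diagram chase with norms. It then
finds the images of explicit generators in the geometric fixed points. We start
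instead from the circle with its rotation action. Collapsing one orbit turns this
circle into a wedge of $p$ circles, and as a result the comparison map is a base
change of $\THH(\bF_\ell)/\mu\to\bF_\ell$, where $\mu$ is the B\"okstedt class. On
geometric fixed points we identify no generators and no products. The geometric
fixed points of the source inject into its Tate construction, which depends only on
the underlying spectrum with its action. So the map is injective there, and a
dimension count finishes the proof. This is done in Section~\ref{sec:Bok}, for all
$p$ at once.

\medskip

The main application in \cite{AKZ} is the following form of the Segal conjecture.
Our second purpose is to deduce it directly from the proof of
Theorem~\ref{thm:Bok}.

\begin{thm}\label{thm:Segal}
For every prime $p$, the norm $N_e^{C_p}\bF_p$ is Borel complete.
\end{thm}

\begin{cor}[Segal conjecture for $C_p$]
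If $X$ is a bounded below spectrum, then the Tate diagonal exhibits
$(X^{\otimes p})^{tC_p}$ as the $p$-completion of $X$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:Segal} is the case $X=\bF_p$. The proof of
\cite[Theorem~III.1.7]{NS18} is a formal reduction to that case.
\end{proof}

\noindent For the sphere this is due to Lin \cite{Lin80} and Gunawardena
\cite{Gun80}, for spectra of finite type to Lun{\o}e-Nielsen and Rognes
\cite{LNR12}, and in general to Nikolaus and Scholze \cite{NS18}. Hahn and Wilson
\cite{HW21} proved Theorem~\ref{thm:Segal} for $p=2$ by descent along
$N_e^{C_p}\bF_p\to\mF_p$. In \cite{AKZ} this is extended to odd primes by means of
a Hopf algebroid and a May spectral sequence, which we neither use nor reprove.

The shortest proof we know of is that of Nikolaus \cite{Nik26a}. It assumes the
Hesselholt--Madsen calculation of the Frobenius of $\THH(\bF_p)$ and descends along
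$\bF_p^{\otimes p}\to\THH(\bF_p)$. It identifies the Tate construction of each term
of the Amitsur complex with a completed Laurent polynomial ring, computes the
cohomology of the resulting cosimplicial ring, and concludes with the descent
spectral sequence. Section~\ref{sec:Segal} replaces all of these steps by one
induction. The failure of Borel completeness is the value at $\bF_p\otimes\bF_p$ of
an exact functor of bimodules. This functor is bounded above on $\bF_p$ and is
annihilated by Milnor's classes $\xi_1,\xi_2,\dots$. Each $\xi_r$ improves the bound
by one degree, and there are infinitely many of them. The price is that we quote
Milnor's description of the dual Steenrod algebra, which \cite{Nik26a} does not.
On the other hand we do not assume the Hesselholt--Madsen calculation. The
computational inputs of this paper are the theorems of B\"okstedt and Milnor and the
cohomology of $C_p$.

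Several ingredients come from earlier work. Construction~\ref{con:mu} is an unbased
form of the suspension maps of \cite[Appendix~A]{HW22} and \cite[\S3]{AKZ}. That
the two sides of Theorem~\ref{thm:Bok} have abstractly isomorphic geometric fixed
point homotopy is observed in \cite[\S3]{AKZ}. A free orbit of loops in a graph is
converted into a norm of $\THH(\bF_p)$ in \cite[Lemma~3]{Nik26a}, as it is in our
Lemma~\ref{lem:base-change}. Construction~\ref{con:coeff} is a model for the cyclic
powers of $\THH$ with coefficients \cite{LM12,KMN23}. Its exactness and convergence
are proved as in \cite[\S III.1]{NS18} and \cite{Nik26b}, and the final induction is
a variant of the ghost lemma \cite{Chr98}.

\subsection{Outlook}
The norm $N_e^G\bF_p$ is Borel complete for every finite $p$-group $G$
\cite{BR23}. Nikolaus \cite{Nik26b} asks for an independent proof in the style of
\cite{Nik26a}.

\begin{quest}
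Can the argument of Section~\ref{sec:Segal} be adapted to elementary abelian
$p$-groups, with a torus in place of the circle?
\end{quest}

\subsection{Conventions}
All constructions are derived and all $C_p$-spectra are genuine. We use the
following notation.
\begin{itemize}
\item $k=\bF_\ell$ is the field or its Eilenberg--MacLane spectrum, and
$\mk=\mF_\ell$ is the $C_p$-$\bE_\infty$-ring given by the constant Mackey functor.
\item $\rho$ is the real regular representation, $\sigma$ is the sign representation
of $C_2$, and $\lambda$ is $\mathbb{C}$ with a generator rotating by $2\pi/p$. The
unit circle $S(\lambda)$ contains $C_p$ as the $p$th roots of unity.
\item $X^\diamond$ is the unreduced suspension of a space $X$, based at the cone
point $0$. Thus $S^{\spoke}=C_p^\diamond\subset S(\lambda)^\diamond=S^\lambda$, and
$q\colon S^\lambda\to S^\lambda/S^{\spoke}=(C_p)_+\wedge S^2$ is the quotient map.
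\item $X^e$ and $X^\Phi$ are the underlying spectrum and the geometric fixed points
of a $C_p$-spectrum. These two functors are symmetric monoidal, preserve colimits,
and jointly detect equivalences. A $C_p$-spectrum is \emph{induced} if it has the
form $(C_p)_+\otimes Z$.
\item $N=N_e^{C_p}$ is the norm. It is symmetric monoidal, and $(NZ)^\Phi\simeq Z$
\cite{HHR16}.
\item $\Psi X=\fib(X^{C_p}\to X^{hC_p})\simeq\fib(X^\Phi\to X^{tC_p})$, the
equivalence coming from the Tate square \cite{GM95}. So $X$ is Borel complete if and
only if $\Psi X=0$. Standard facts about these functors are proved in
Appendix~\ref{app}.
\item For a ring $B$ and a class $z\colon S^V\to B$, the left $B$-module $B/z$ is the
cofiber of $B\otimes S^V\to B$. If $B$ is commutative and $X$ is a $B$-module, then
$X/z=X\otimes_BB/z$.
\end{itemize}

\section{Tensors and the B\"okstedt class}

Write $X\odot R$ for the tensor of a $C_p$-space $X$ with a $C_p$-$\bE_\infty$-ring
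$R$, and use the same symbol nonequivariantly. By definition, it comes with a
universal $C_p$-map from $X$ to the $C_p$-space of ring maps $R\to X\odot R$. The
tensor commutes with forgetting the action, takes homotopy pushouts in $X$ to
relative tensor products, and satisfies
\[
*\odot R=R,\qquad (C_p\times Y)\odot R=N(Y\odot R^e).
\]

\begin{defn}[\cite{AKZ}]
Set $\sTHH(R)=S^{\spoke}\odot R$. As $S^{\spoke}$ is the homotopy pushout of
$*\leftarrow C_p\to *$, we have $\sTHH(\mk)=\mk\otimes_{Nk}\mk$.
\end{defn}

\begin{con}\label{con:mu}
Fix a path $h$ from $0$ to $\ell$ in $(\Omega^\infty\mk)^{C_p}$. Each point of $X$
gives a ring map $\mk\to X\odot\mk$ under $\bS$, which carries $h$ to a path from $0$
to $\ell$ in $\Omega^\infty(X\odot\mk)$. Together these paths form a pointed
$C_p$-map $X^\diamond\to\Omega^\infty(X\odot\mk)$, that is, a map of $C_p$-spectra
\[
\mu_X\colon X^\diamond\longrightarrow X\odot\mk .
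\]
It is natural in $X$, and its restriction to the cone points
$S^0\subset X^\diamond$ is $\ell$. Its underlying map is given by the same
construction performed nonequivariantly.
\end{con}

We use B\"okstedt's theorem \cite{Bok85} in the following form.

\begin{thm}[B\"okstedt]\label{thm:classical}
The ring $\pi_*\THH(k)=\pi_*(S^1\odot k)$ is polynomial over $k$ on the class
$\mu_{S^1}$ of degree two.
\end{thm}

The class $\mu_{S^1}$ is the usual generator, but we recall why it is nonzero. The
class $\mu_{S^0}\in\pi_1(k\otimes k)$ is the loop formed by $h\otimes1$ and
$1\otimes h$. It is nonzero because it maps to $\pm1\otimes[h]$ in
$\pi_1(k\otimes(k/\bS))$, and $[h]$ generates the lowest homotopy group
$\pi_1(k/\bS)\cong\ell\mathbb{Z}$. By naturality for $S^1=D^1\cup_{S^0}D^1$, the map
$\cof(k\otimes k\to k)\to\cof(k\to\THH(k))$ carries the suspension of $\mu_{S^0}$ to
the image of $\mu_{S^1}$. This map is extension of scalars along $k\otimes k\to k$
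for a $2$-connective module, so it is an isomorphism on $\pi_2$.

\section{B\"okstedt periodicity by base change}\label{sec:Bok}

In this section we prove Theorem~\ref{thm:Bok}. Write $\bS[S^V]$ for the free
$\bE_1$-ring on $S^V$.

\begin{defn}[\cite{HSW23,AKZ}]\label{defn:source}
Let $P=N\bS[S^2]$. Let $\varphi\colon(C_p)_+\otimes S^2\to P$ be the inclusion of the
$p$ generators, and put $x=\varphi q\colon S^\lambda\to P$. Using the $\bE_1$-map
$\bS[S^\lambda]\to P$ determined by $x$, define
\[
\mk[S^{1+\spoke}]=\mk\otimes(P\otimes_{\bS[S^\lambda]}\bS).
\]
\end{defn}

The left $\bS[S^\lambda]$-module $\bS$ is the cofiber of
$\bS[S^\lambda]\otimes S^\lambda\to\bS[S^\lambda]$. Therefore
\[
\mk[S^{1+\spoke}]\simeq(\mk\otimes P)/x.
\]

\begin{con}
Let $E=S(\lambda)\odot\mk$ and $\mu=\mu_{S(\lambda)}\colon S^\lambda\to E$. The maps
$C_p\to S(\lambda)\to *$ give ring maps $Nk\to E\to\mk$. The image of $\mu$ in $\mk$
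factors through the interval $*^\diamond$, so it is null. We obtain a map of
$E$-modules
\[
f\colon E/\mu\longrightarrow\mk .
\]
By Theorem~\ref{thm:classical}, it is an equivalence on underlying spectra.
\end{con}

\begin{lem}\label{lem:base-change}
Let $Q=\mk\otimes_{Nk}E$. There is an equivalence of $\bE_1$-$\mk$-algebras
$\mk\otimes P\simeq Q$ that carries $x$ to the image of $\mu$. Consequently
$g=\mk\otimes_{Nk}f$ is a map of $\mk\otimes P$-modules
\[
g\colon\mk[S^{1+\spoke}]\simeq Q/\mu\longrightarrow\mk\otimes_{Nk}\mk=\sTHH(\mk),
\]
and it is an equivalence on underlying spectra.
\end{lem}

\begin{proof}
Collapsing the subset $C_p\subset S(\lambda)$ to a point gives a wedge of $p$
circles,
\[
W=*\cup_{C_p}S(\lambda)=*\cup_{C_p}(C_p\times S^1).
\]
Hence $Q=W\odot\mk=\mk\otimes_{Nk}N\THH(k)$. By Theorem~\ref{thm:classical}, the
class $\mu_{S^1}$ gives an equivalence of $\bE_1$-$k$-algebras
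$k\otimes\bS[S^2]\simeq\THH(k)$. Since $N$ is symmetric monoidal, we get
$Q\simeq\mk\otimes_{Nk}(Nk\otimes P)=\mk\otimes P$.

Identify $W^\diamond$ with $\Sigma W=(C_p)_+\wedge S^2$. The maps $\varphi$ and
$\mu_W$ from it to $Q$ agree, because both are adjoint to the class $\mu_{S^1}$ on
the circle indexed by $1\in C_p$. The map $S(\lambda)^\diamond\to W^\diamond$ is $q$.
By naturality, the image of $\mu$ in $Q$ is $\mu_Wq=\varphi q=x$.
\end{proof}

\begin{lem}\label{lem:count}
Let $X\to Y$ be a map of $C_p$-spectra that is an equivalence on underlying spectra.
Suppose that $\pi_*X^\Phi\to\pi_*X^{tC_p}$ is injective, and that $\pi_nX^\Phi$ and
$\pi_nY^\Phi$ are finite of the same order for each $n$. Then $X\to Y$ is an
equivalence.
\end{lem}

\begin{proof}
The injection $\pi_nX^\Phi\to\pi_nX^{tC_p}\cong\pi_nY^{tC_p}$ factors through
$\pi_nY^\Phi$. So $\pi_nX^\Phi\to\pi_nY^\Phi$ is injective, and therefore bijective.
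\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Bok}]
If $\ell\ne p$, then $\mk^\Phi=0$ by Lemma~\ref{lem:constant}. Every underlying
equivalence of $\mk$-modules, in particular $g$, is then an equivalence.

Let $\ell=p$. We check the hypotheses of Lemma~\ref{lem:count} for $g$. The class
$\mu^\Phi\in\pi_0E^\Phi$ equals $p$, which is zero because $E^\Phi$ is an algebra over
$(Nk)^\Phi=k$. So for each $E$-module $X$, Lemma~\ref{lem:formal} gives exact
sequences
\begin{equation}\label{eq:ses}
0\to\pi_nT(X)\to\pi_nT(X/\mu)\to\pi_{n-1}T(X)\to0
\end{equation}
for $T=\Psi$, $(-)^\Phi$ and $(-)^{tC_p}$, compatible with the maps between these
functors.

Expand $P=N(\bigoplus_jS^{2j})$ into monomials. Each is fixed or lies in a free
orbit, so
\[
Q\simeq\bigoplus_{j\ge0}(\mk\otimes S^{2j\rho})\oplus(\text{induced}).
\]
By Corollary~\ref{cor:inj}, the map $\pi_*Q^\Phi\to\pi_*Q^{tC_p}$ is injective. By
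\eqref{eq:ses}, the same holds for $Q/\mu$. The Poincar\'e series of $\pi_*\mk^\Phi$ is
$1/(1-t)$ by Lemma~\ref{lem:constant}, so that of $\pi_*(Q/\mu)^\Phi$ is
\[
(1+t)\cdot\frac1{1-t^2}\cdot\frac1{1-t}=\frac1{(1-t)^2}.
\]
This is also the Poincar\'e series of $\sTHH(\mk)^\Phi=\mk^\Phi\otimes_k\mk^\Phi$.
Hence $g$ is an equivalence.

Finally let $p=2$, so that $S^{\spoke}=S^\sigma$. The class $\mu_{S^\sigma}$ extends to
a map of $\bE_1$-$\mk$-algebras
$\bigoplus_{j\ge0}\mk\otimes S^{j(1+\sigma)}\to\sTHH(\mk)$. It is an underlying
equivalence by Theorem~\ref{thm:classical}, which suffices if $\ell\neq2$. If
$\ell=2$, the geometric fixed points of its source have Poincar\'e series
$1/(1-t)^2$, and Corollary~\ref{cor:inj} and Lemma~\ref{lem:count} apply again.
\end{proof}

\begin{cor}\label{cor:bounded}
Let $\ell=p$. Then $f\colon E/\mu\to\mk$ is an equivalence. The groups $\pi_n\Psi E$
are finite, and they vanish for $n\ge-1$.
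\end{cor}

\begin{proof}
The map $g^\Phi=\mk^\Phi\otimes_kf^\Phi$ is an equivalence, and $\mk^\Phi$ is a nonzero
module over the field $k$. So $f^\Phi$ is an equivalence, and hence so is $f$. Now
\eqref{eq:ses} embeds $\pi_n\Psi E$ in $\pi_n\Psi\mk$, and Lemma~\ref{lem:constant}
applies.
\end{proof}

\begin{rem}
The map $E^\Phi\to E^{tC_p}$ is the cyclotomic Frobenius of $\THH(\bF_p)$
\cite{ABGHLM}, so the assertion about $\Psi E$ is known from Hesselholt and Madsen
\cite[Proposition~5.3]{HM97}. It is all that the next section uses from this one. A
reader who grants it, as is done in \cite{Nik26a}, needs only
Section~\ref{sec:Segal} and Lemma~\ref{lem:formal} for Theorem~\ref{thm:Segal}.
\end{rem}

\section{Bimodule coefficients and the Segal conjecture}\label{sec:Segal}

In this section we prove Theorem~\ref{thm:Segal}. Let $k=\bF_p$ and $A=k\otimes k$.
Milnor \cite{Mil58} showed that $\pi_*A$ is $k[\xi_1,\xi_2,\dots]$ for $p=2$, and is
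the tensor product of $k[\xi_1,\xi_2,\dots]$ with an exterior algebra for odd $p$. We
use only that $\pi_0A=k$, that each $\pi_nA$ is finite, and that
$\xi_1,\xi_2,\dots$ is an infinite regular sequence of elements of positive degree.

\begin{con}\label{con:coeff}
The circle $S(\lambda)$ is obtained from $C_p$ by attaching $C_p\times D^1$ along a
map $C_p\times S^0\to C_p$. This attaching map induces a ring map $NA\to Nk$. For an
$A$-module $M$, put
\[
E(M)=NM\otimes_{NA}Nk,\qquad\Theta(M)=\Psi E(M).
\]
Then $M\mapsto E(M)$ is a symmetric monoidal functor from $A$-modules to
$Nk$-modules. We have $E(A)=Nk$, and the cell structure gives $E(k)=E$.
\end{con}

We must show that $\Theta(A)=0$.

\begin{lem}\label{lem:Theta}
The functor $\Theta$ has the following properties.
\begin{enumerate}
\item It is exact.
\item If $\xi\in\pi_dA$ with $d>0$, then $\xi\colon\Sigma^dM\to M$ induces zero on
$\pi_*\Theta$.
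\item If $\bigoplus_i\pi_iM$ is finite and lies in degrees $\le n$, then
$\pi_j\Theta(M)$ is finite for all $j$ and zero for $j\ge n-1$.
\item The map $\Theta(A)\to\lim_n\Theta(\tau_{\le n}A)$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Regard a cofiber sequence $M'\to M\to M''$ as a two-step filtration of $M$. It
induces a finite filtration of the $NA$-module $NM$ with associated graded
$N(M'\oplus M'')$, graded by the number of factors $M''$. The first and last layers
are $NM'$ and $NM''$. The others are induced from $A^{\otimes p}$-modules, since $C_p$
acts freely on the set of its proper nonempty subsets. By the projection formula they
remain induced after base change to $Nk$, so $\Psi$ kills them.

(2) Since $E(-)$ is symmetric monoidal and $E(\Sigma^dA)=S^{d\rho}\otimes Nk$, the map
$E(\Sigma^dM)\to E(M)$ is multiplication by a class $z\colon S^{d\rho}\to Nk$. By
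Lemma~\ref{lem:formal}, it acts on $\Psi$ through $z^\Phi\in\pi_d(Nk)^\Phi=\pi_dk=0$.

(3) The Postnikov tower builds $M$ from finitely many modules $\Sigma^ik$ with
$i\le n$. Apply (1) and Corollary~\ref{cor:bounded}.

(4) We have $E(M)^\Phi=M\otimes_Ak$ and
$E(M)^e=M^{\otimes p}\otimes_{A^{\otimes p}}k^{\otimes p}$. So the fiber of
$E(A)\to E(\tau_{\le n}A)$ has $(n+1)$-connective geometric fixed points and
underlying spectrum. By the cofiber sequence $X_{hC_p}\to X^{C_p}\to X^\Phi$, its
fixed points are $(n+1)$-connective as well. Thus
$E(A)\simeq\lim_nE(\tau_{\le n}A)$. The functor $\Psi$ preserves limits, because
$(-)^{C_p}$ and $(-)^{hC_p}$ do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Segal}]
Define $A$-modules by $D_0=A$ and
\[
D_r=\fib\bigl(\xi_r\colon D_{r-1}\to\Sigma^{-|\xi_r|}D_{r-1}\bigr).
\]
By regularity, $\pi_*D_r$ is a shift of $\pi_*A/(\xi_1,\dots,\xi_r)$ and each map
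$D_{r+1}\to D_r$ is \emph{zero} on $\pi_*$. By parts (1) and (2) of
Lemma~\ref{lem:Theta}, the same map is \emph{surjective} on $\pi_*\Theta$.

Fix $j$. We claim that
\begin{equation}\label{eq:claim}
\pi_j\Theta(D_r)\longrightarrow\pi_j\Theta(\tau_{\le n}D_r)
\quad\text{is zero for all $r\ge0$ and $n\in\mathbb{Z}$.}
\end{equation}
For $n\le j+1$ the target vanishes by Lemma~\ref{lem:Theta}(3). We proceed by
induction on $n$, for all $r$ at once. A map from an $n$-connective module to an
$n$-truncated module is determined by its effect on $\pi_n$. Hence
$D_{r+1}\to D_r\to\tau_{\le n}D_r$ is null on $\tau_{\ge n}D_{r+1}$, and so it factors
through $\tau_{\le n-1}D_{r+1}$. This gives a commutative square
\[
\begin{tikzcd}
\pi_j\Theta(D_{r+1})\ar[r,two heads]\ar[d] & \pi_j\Theta(D_r)\ar[d]\\
\pi_j\Theta(\tau_{\le n-1}D_{r+1})\ar[r] & \pi_j\Theta(\tau_{\le n}D_r).
\end{tikzcd}
\]
The left map is zero by induction and the top map is surjective, so the right map is
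zero. This proves \eqref{eq:claim}.

By Lemma~\ref{lem:Theta}(3), the groups $\pi_{j+1}\Theta(\tau_{\le n}A)$ are finite, so
their $\lim^1$ vanishes. By Lemma~\ref{lem:Theta}(4), the map
$\pi_j\Theta(A)\to\lim_n\pi_j\Theta(\tau_{\le n}A)$ is therefore an isomorphism. It is
also zero, by \eqref{eq:claim} with $r=0$. As $j$ was arbitrary,
$\Psi(Nk)=\Theta(A)=0$.
\end{proof}

\appendix

\section{Geometric fixed points and the Tate construction}\label{app}

This appendix proves the standard facts used above.

\begin{lem}\label{lem:formal}
Let $T$ be one of the exact functors $(-)^\Phi$, $(-)^{tC_p}$ and $\Psi$, all of which
vanish on induced spectra. Let $V$ be a representation and $d=\dim V^{C_p}$.
\begin{enumerate}
\item The inclusion $S^d\to S^V$ induces an equivalence
$\Sigma^dT(X)\simeq T(S^V\otimes X)$.
\item If $X$ is a module over a commutative ring $B$, then $T(X)$ is a module over
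$B^\Phi$. Under \textup{(1)}, multiplication by $z\colon S^V\to B$ induces
multiplication by $z^\Phi\in\pi_dB^\Phi$.
\end{enumerate}
\end{lem}

\begin{proof}
The quotient $S^V/S^d$ is built from finitely many free cells, which gives (1). The
spectrum $T(X)$ is the fixed point spectrum of $\widetilde EC_p\otimes X$, of
$\widetilde EC_p\otimes F({EC_p}_+,X)$, or of the fiber of the map between them. These
are modules over $\widetilde EC_p\otimes B$, so $B^{C_p}$ acts on $T(X)$ through
$B^\Phi$. The restriction of $z$ to $S^d$ is a class in $\pi_dB^{C_p}$ with image
$z^\Phi$. This gives (2).
\end{proof}

\begin{lem}\label{lem:constant}
The groups $\pi_n\Psi\mk$ are finite and vanish for $n\ge-1$, and
$\mk^\Phi\to\mk^{tC_p}$ is a connective cover. In particular $\mk^\Phi=0$ if
$\ell\ne p$, and $\pi_n\mk^\Phi\cong\bF_p$ for all $n\ge0$ if $\ell=p$.
\end{lem}

\begin{proof}
We have $\pi_n\mk^{hC_p}=H^{-n}(C_p;k)$, and $k=\mk^{C_p}\to\mk^{hC_p}$ is an
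isomorphism on $\pi_0$. This gives the first assertion. It follows that
$\pi_n\mk^\Phi\to\pi_n\mk^{tC_p}=\widehat H^{-n}(C_p;k)$ is an isomorphism for $n\ge0$.
Finally, $\mk^\Phi=\cof(\mk_{hC_p}\to\mk^{C_p})$ is connective.
\end{proof}

\begin{cor}\label{cor:inj}
If $X$ is a direct sum of induced spectra and spectra $\mk\otimes S^V$, then
$\pi_*X^\Phi\to\pi_*X^{tC_p}$ is injective.
\end{cor}

\begin{proof}
For a single summand this follows from Lemmas~\ref{lem:formal}
and~\ref{lem:constant}. Since $(-)^\Phi$ preserves sums, a nonzero element of
$\pi_*X^\Phi$ remains nonzero under the projection to some summand. The result follows
by naturality.
\end{proof}

\end{document}
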